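\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title{Contact, Intersection, and Unit Distance Graphs\\
of Convex Bodies in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finite families of translates of a convex body $A$ define three classes of graphs: the contact, intersection, and unit distance graphs of $A$. Call two bodies equivalent if their difference bodies are linear images of one another. Aamand, Abrahamsen, Knudsen, and Rasmussen showed that each class determines $A$ up to equivalence among the planar bodies with the so-called URTC property.

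We prove that the contact graphs, and likewise the intersection graphs, determine every convex body of every dimension up to equivalence. For unit distance graphs we prove this for all planar bodies, and we disprove it in every dimension $d\geq5$: uncountably many inequivalent smooth and strictly convex bodies in $\R^d$ have exactly the $2d$-colorable graphs as their unit distance graphs.
\end{abstract}

\section{Introduction}

Let $A\subset\R^d$ be a convex body, that is, a compact convex set with non-empty interior, and take finitely many distinct translates of $A$ as vertices. Joining the pairs that meet gives an \emph{intersection graph}. Joining only the pairs that meet and have disjoint interiors gives a \emph{unit distance graph}. If the translates have pairwise disjoint interiors, the two graphs agree and are called a \emph{contact graph}. We write $I(A)$, $U(A)$, and $C(A)$ for the three resulting classes.

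These classes depend only on the difference body $K_A=A-A$, and linear transformations do not change them. We therefore call $A$ and $B$ \emph{equivalent} if they have the same dimension and $T(K_A)=K_B$ for a linear map $T$. The radius of $K_A$ in a given direction is the length of a longest chord of $A$ in that direction, so in the plane this is the condition used by Aamand, Abrahamsen, Knudsen, and Rasmussen~\cite{AAKR}.

They proved that each of the three classes distinguishes inequivalent planar bodies with the \emph{URTC property}, which says that any two touching translates are both touched by exactly two further translates. The property makes pieces of the triangular lattice rigid, and their proof is built on such pieces. This tool is not available for general planar bodies or in higher dimensions.

Here we ask whether the classification holds without either restriction. The answer is yes for two of the classes and no for the third.

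\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] For convex bodies $A$ and $B$ of arbitrary dimensions, each of the identities $C(A)=C(B)$ and $I(A)=I(B)$ holds if and only if $A$ and $B$ are equivalent.
\item[(ii)] For convex bodies $A,B\subset\R^2$, the identity $U(A)=U(B)$ holds if and only if $A$ and $B$ are equivalent.
\item[(iii)] For every $d\geq5$, there are uncountably many pairwise inequivalent convex bodies in $\R^d$ that all have the same unit distance graphs.
\end{enumerate}
\end{theorem}

We do not settle the case of unit distance graphs in dimensions $3$ and $4$.

\subsection{Other Related Work}

Abrahamsen and Walczak~\cite{AW} classified smooth planar bodies by the intersection graphs of their homothets and of their similar copies. For translates, we know of no published result beyond the URTC case. (To our recollection, the conference version of~\cite{AAKR} mentions work in progress with Swanepoel on the remaining planar bodies.) Geh\'er~\cite{Geher} introduced the URTC property and proved that under it every self-map of a normed plane that preserves unit distance is an isometry. Balister et al.~\cite{BBGLW} studied bijections of dense subsets of a normed space that preserve the integer parts of distances. The two volume invariants we use, packing density and the largest volume of a set of diameter one, also govern the chromatic and clique numbers of random geometric graphs~\cite{MM}. See~\cite{Swanepoel} for a survey of distance graphs in normed spaces.

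Part (iii) relies on ideas from the study of typical norms. Extending work of Matou\v{s}ek~\cite{Matousek}, Alon, Buci\'c, and Sauermann~\cite{ABS} showed that the unit vectors of a typical norm satisfy few rational relations. Alon, Buci\'c, and Davies~\cite{ABD} proved the tight bound $2d$ on the chromatic number of a typical norm on $\R^d$, using a matrix version of the lonely runner problem. Our norms are far from typical, since they admit quadratically many unit distances. We show that their strategy still works after a suitable countable set of unit vectors has been prescribed. The prescribed vectors come from strictly antipodal families, for which see~\cite{CKSW,SV}.

\subsection{Preliminaries}

\subsubsection{Graphs as Point Sets}

Let $\|\cdot\|_A$ be the norm with unit ball $K_A$. The translates $A+x$ and $A+y$ meet if and only if $\|x-y\|_A\leq1$, and their interiors meet if and only if $\|x-y\|_A<1$. Thus the vertices of our graphs are points, and adjacency means distance at most $1$ for $I(A)$ and distance exactly $1$ for $U(A)$. A \emph{packing} is a set of points with mutual distances at least $1$. Contact graphs are the unit distance graphs of packings.

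\begin{lemma}\label{lem:joint}
Let $d\geq2$, $\|u\|_A=1$, and $0<g\leq2$. There is a point $z$ with $\|z\|_A=\|z-gu\|_A=1$, and it satisfies $\|z-tu\|_A\geq1$ for all $t\notin(0,g)$.
\end{lemma}
\begin{proof}
The unit sphere is connected, and $\|z-gu\|_A$ is at most $1$ for $z=u$ and exceeds $1$ for $z=-u$. The second claim follows from the convexity of $t\mapsto\|z-tu\|_A$.
\end{proof}

\subsubsection{Density}

A set is \emph{periodic} if it is a finite union of cosets of $L\Z^d$ for some $L>0$. Its \emph{density} is the number of cosets divided by $L^d$. Let $n_A(R)$ be the largest size of a packing in $[0,R]^d$, and put
\[
\nu_A=\inf_{R>0}n_A(R)/R^d>0,\qquad \delta(A)=2^{-d}\nu_A\vol K_A .
\]
The number $\delta(A)$ is the translative packing density of $K_A$. If $E$ is compact, then covering $RE$ by grid cubes of a fixed side length shows that every packing $P$ satisfies
\begin{equation}\label{eq:count}
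|P\cap RE|\leq(\nu_A\vol E+o(1))R^d\qquad(R\to\infty).
\end{equation}

\subsubsection{Limits of Realizations}

Let $G$ be a connected graph on a set $P\ni0$. Suppose that for each finite $F\subset P$ containing $0$ we have a map $f_F\colon F\to\R^{d'}$ with $f_F(0)=0$ that sends adjacent vertices to points at $\|\cdot\|_B$-distance at most $1$. Fix an ultrafilter on these sets $F$ that contains $\{F\mid F\supset F_0\}$ for every finite $F_0$. A property holds for \emph{most} $F$ if it holds on a member of the ultrafilter. Once $F$ contains a given path from $0$ to $p$, the length of that path bounds $\|f_F(p)\|_B$. Hence the \emph{limit map} $f(p)=\lim_Ff_F(p)$ exists. It inherits all non-strict inequalities between distances, and $\|f(p)-f(q)\|_B$ is at most the distance from $p$ to $q$ in $G$.

\subsection{Structure of the Paper}

In Section~\ref{sec:suff} we derive Theorem~\ref{thm:main} from the following four more precise statements. They are proved in Sections~\ref{sec:contact}, \ref{sec:int}, \ref{sec:plane}, and~\ref{sec:high}, respectively.

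\begin{theorem}\label{thm:contact}
Let $A\subset\R^d$ and $B\subset\R^{d'}$ be inequivalent convex bodies. Suppose that $d>d'$, or that $d=d'$ and $\delta(A)\geq\delta(B)$. Then some graph in $C(A)$ is not isomorphic to a subgraph of any graph in $C(B)$.
\end{theorem}

For planar URTC bodies, \cite{AAKR} obtains this conclusion without comparing densities. The next two theorems need no such comparison.

\begin{theorem}\label{thm:int}
If $A\subset\R^d$ and $B\subset\R^{d'}$ are inequivalent convex bodies and $d\geq d'$, then $I(A)\not\subset I(B)$.
\end{theorem}

\begin{theorem}\label{thm:plane}
If $A,B\subset\R^2$ are inequivalent convex bodies, then some graph in $U(A)$ is not isomorphic to a subgraph of any graph in $U(B)$.
\end{theorem}

\begin{theorem}\label{thm:high}
Let $d\geq5$ and $2d\leq k\leq2^{d-2}+2$. There are uncountably many pairwise inequivalent symmetric convex bodies $A\subset\R^d$, with $C^\infty$ boundaries of positive curvature, for which $U(A)$ is the class of all finite $k$-colorable graphs.
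\end{theorem}

Taking $k=16$ and $d=6,7,8$, we see that $U(A)$ does not even determine the dimension of $A$.

\section{Sufficiency and the Proof of Theorem~\ref{thm:main}}\label{sec:suff}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A linear map with $T(K_A)=K_B$ is an isometry from $\|\cdot\|_A$ onto $\|\cdot\|_B$. Equivalent bodies therefore have the same three classes, as observed in~\cite{AAKR}. If $A$ and $B$ are inequivalent, then Theorems~\ref{thm:contact} and~\ref{thm:int} apply to one of the pairs $(A,B)$ and $(B,A)$, which gives (i). Theorem~\ref{thm:plane} gives (ii). For (iii), take $k=2d$ in Theorem~\ref{thm:high}, noting that $2d\leq2^{d-2}+2$ for all $d\geq5$.
\end{proof}

\section{Necessity for Contact Graphs}\label{sec:contact}

We replace rigidity by a comparison of volumes. Long straight chains of touching translates, which we call \emph{beams} as in~\cite{AAKR}, prevent a realization from stretching in any direction. A nearly optimal packing between the beams prevents it from losing volume. Together these constraints leave only isometries.

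\subsection{Extracting a Linear Map}

The first lemma uses the standard device of rescaling a map and differentiating the limit.

\begin{lemma}\label{lem:linear}
Let $A\subset\R^d$ and $B\subset\R^{d'}$ be convex bodies with $d\geq d'$. Let $P\subset\R^d$ be periodic with density $\rho>0$, and let $f\colon P\to\R^{d'}$. Suppose that there are $\lambda,C,\mu>0$ such that
\begin{enumerate}
\item[(a)] $\|f(p)-f(q)\|_B\leq\lambda\|p-q\|_A+C$ for all $p,q\in P$, and
\item[(b)] $|f^{-1}(RE)|\leq(\mu\vol E+o(1))R^{d'}$ as $R\to\infty$, for every compact $E\subset\R^{d'}$.
\end{enumerate}
Then $d=d'$, and there is a linear map $T$ with $T(K_A)\subset\lambda K_B$ and $|\det T|\geq\rho/\mu$.
\end{lemma}
\begin{proof}
Let $Q=[0,1]^d$, let $\pi(x)$ be a point of $P$ nearest to $x$, and define $g_R(x)=f(\pi(Rx))/R$ on $Q$. Then $g_R(0)\to0$ and
\[
\|g_R(x)-g_R(y)\|_B\leq\lambda\|x-y\|_A+O(1/R).
\]
Along a sequence $R\to\infty$, the maps $g_R$ converge on a countable dense set. By the estimate, they then converge uniformly to a $\lambda$-Lipschitz map $g$.

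Let $E$ be the closed $\eta$-neighborhood of $g(Q)$. For large $R$ in the sequence, $f(P\cap RQ)\subset RE$, so
\[
(\rho+o(1))R^d\leq(\mu\vol E+o(1))R^{d'}.
\]
Thus $d=d'$, and letting $\eta\to0$ gives $\vol g(Q)\geq\rho/\mu$. By Rademacher's theorem and the area formula~\cite{EG}, $g$ is differentiable almost everywhere and $\vol g(Q)\leq\int_Q|\det Dg|$. So $|\det Dg(x)|\geq\rho/\mu$ at some interior point $x$, and we take $T=Dg(x)$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $A,B\subset\R^d$ be convex bodies. Suppose that for every $\eps>0$ there is a linear map $T$ with $T(K_A)\subset(1+\eps)K_B$ and $\vol T(K_A)\geq(1-\eps)\vol K_B$. Then $A$ and $B$ are equivalent.
\end{lemma}
\begin{proof}
The maps are bounded as $\eps\to0$. Any limit $T$ satisfies $T(K_A)\subset K_B$ and $\vol T(K_A)\geq\vol K_B$, so $T(K_A)=K_B$.
\end{proof}

\subsection{Establishing Necessity}

Fix $A\subset\R^d$ with $d\geq2$, and fix $\eps\in(0,1)$. In the three constructions below, distances are measured in $\|\cdot\|=\|\cdot\|_A$. A packing is \emph{connected} if its contact graph is.

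\begin{construction}[The hub $H$]
Choose a finite set $W=-W\subset\Z^d\setminus\{0\}$ containing the coordinate vectors, such that $\Theta=\{w/\|w\|\mid w\in W\}$ satisfies $K_A\subset(1+\eps)\conv\Theta$. Choose $r\geq1$ so large that
\begin{equation}\label{eq:rays}
\|su-s'u'\|\geq1\quad\text{for distinct }u,u'\in\Theta\text{ and all }s,s'\geq r.
\end{equation}
Let $H$ be a largest connected packing with $0\in H\subset rK_A$. Every point of $rK_A$ is at distance less than $1$ from $H$. Otherwise, by continuity, some point of $rK_A$ would be at distance exactly $1$ and could be added. For $u\in\Theta$, let $s_u$ be the largest $s$ with $\dist(su,H)\leq1$. Then $r<s_u\leq r+1$ and $\dist(s_uu,H)=1$.
\end{construction}

\begin{construction}[The skeleton $S_L$]
The lines $z+\R w$, for $z\in\Z^d$ and $w\in W$, form a locally finite family. A \emph{node} is a point on two of these lines, and a \emph{link} is a segment between consecutive nodes on a line. All points of $\Z^d$ are nodes. There are finitely many nodes and links modulo $\Z^d$, and two links can meet only in a common endpoint.

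Let $L$ be large. For each node $a$, place the hub $La+H$. For each link $ab$, with direction $u\in\Theta$ from $a$ to $b$, place the two rows
\[
La+(s_u+j)u\quad(0\leq j\leq j_0),\qquad Lb-(s_{-u}+j)u\quad(0\leq j\leq j_1).
\]
Here $|j_0-j_1|\leq1$, and the rows stop so as to leave a gap of length in $[1,2)$. By Lemma~\ref{lem:joint}, we can add a \emph{joint} that touches the last point of each row and is at distance at least $1$ from all points of both rows. The rows and the joint form the \emph{beam} of $ab$. We make all choices $L\Z^d$-periodically, and let $S_L$ be the union of all hubs and beams.

For large $L$, the set $S_L$ is a packing. Indeed, a row keeps distance at least $1$ from the hubs at the ends of its link, by the choice of $s_{\pm u}$. Rows of different links with a common node are separated by~\eqref{eq:rays}. All other pairs of points from different hubs or beams are at distance $\Omega(L)$, because each joint lies within bounded distance of the midpoint of its scaled link.

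The packing $S_L$ is connected, since every line passes through $\Z^d$ and $W$ contains the coordinate vectors. It has $O(L)$ points per period. For $w\in W$, the segment from $0$ to $w$ consists of a fixed number of links, so the contact graph has a path from $0$ to $Lw$ of length $L\|w\|+O(1)$. The implicit constants do not depend on $L$.
\end{construction}

\begin{construction}[The packing $P$]\label{con:P}
Choose $c$ with $K_A\subset[-c,c]^d$. Repeat a largest packing in $[0,L-c]^d$ with period $L\Z^d$, and delete all points at distance less than $1$ from $S_L$. The remaining packing $P_1$ has at least $\nu_A(L-c)^d-O(L)$ points per period. Since $d\geq2$, we can fix $L$ so large that this number is at least $(1-\eps)\nu_AL^d$ and that the paths above have length at most $(1+\eps)L\|w\|$.

Put $P_0=S_L$, and repeat the following step while $P_1\neq\emptyset$. Pick $p\in P_0$ and $q\in P_1$, and translate all of $P_1$ by $t(p-q)$, where $t\geq0$ is the least number for which the distance to $P_0$ equals $1$. Such a $t$ exists, since the distance is at least $1$ for $t=0$ and is $0$ for $t=1$. By periodicity, all points of some coset of $L\Z^d$ in $P_1$ now touch $P_0$. Transfer this coset from $P_1$ to $P_0$.

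Throughout, $P_0\cup P_1$ is a periodic packing of unchanged density, and $P_0$ is connected. We end with a connected periodic packing $P\supset S_L$ of density at least $(1-\eps)\nu_A$.
\end{construction}

\begin{lemma}\label{lem:paths}
There is a constant $C$ such that any $p,q\in P$ are joined in the contact graph of $P$ by a path of length at most $(1+\eps)^2\|p-q\|+C$.
\end{lemma}
\begin{proof}
Each point of $P$ is joined to $L\Z^d$ by a path of bounded length, so it suffices to treat $p=0$ and $q=Lz$ with $z\in\Z^d$. By the choice of $W$, we can write $z=\sum_{w\in W}c_ww$ with $c_w\geq0$ and $\sum c_w\|w\|\leq(1+\eps)\|z\|$. The point $L\sum\lfloor c_w\rfloor w$ is reached in at most $(1+\eps)^2L\|z\|$ steps. The remainder $z-\sum\lfloor c_w\rfloor w$ lies in a fixed finite subset of $\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
All one-dimensional bodies are equivalent, so $d\geq2$. Suppose that every graph in $C(A)$ is isomorphic to a subgraph of a graph in $C(B)$. Apply this to the finite subsets of the packing $P$ from Construction~\ref{con:P}, and let $f$ be the limit map. Distinct points of $P$ have images at distance at least $1$. So condition (b) of Lemma~\ref{lem:linear} holds with $\mu=\nu_B$, by~\eqref{eq:count}. Condition (a) holds with $\lambda=(1+\eps)^2$, by Lemma~\ref{lem:paths}. Hence $d=d'$, and there is a linear map $T$ with $T(K_A)\subset(1+\eps)^2K_B$ and
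\[
\vol T(K_A)\geq(1-\eps)\frac{\nu_A}{\nu_B}\vol K_A
=(1-\eps)\frac{\delta(A)}{\delta(B)}\vol K_B\geq(1-\eps)\vol K_B .
\]
As $\eps$ is arbitrary, Lemma~\ref{lem:limit} shows that $A$ and $B$ are equivalent, a contradiction.
\end{proof}

\section{Intersection Graphs}\label{sec:int}

For intersection graphs we measure volume by cliques instead of packings, which removes the condition on densities. We use the isodiametric inequality: a compact set $S\subset\R^d$ of $\|\cdot\|_A$-diameter at most $t$ satisfies
\begin{equation}\label{eq:iso}
2^d\vol S\leq\vol(S-S)\leq t^d\vol K_A .
\end{equation}
The first inequality is an instance of the Brunn--Minkowski inequality.

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Suppose that $I(A)\subset I(B)$. Realize the intersection graph of every finite subset of $\R^d$ with respect to $B$, and let $f\colon\R^d\to\R^{d'}$ be the limit map. Then
\[
\|f(x)-f(y)\|_B\leq\|x-y\|_A+1,\qquad\text{and}\qquad
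\|x-y\|_A>1\ \Longrightarrow\ \|f(x)-f(y)\|_B\geq1 .
\]
Restrict $f$ to $P=\eta\Z^d$, which has density $\rho=\eta^{-d}$. Let $c$ be the $\|\cdot\|_A$-diameter of $[0,1]^d$. If $Z\subset P$ has diameter at most $1$, then applying~\eqref{eq:iso} to $Z+[0,\eta]^d$ gives
\[
|Z|\leq\omega:=(2\eta)^{-d}(1+c\eta)^d\vol K_A .
\]
The preimage of an open ball of radius $\frac12$ has diameter at most $1$. So the open balls of radius $\frac12$ around the points $f(p)$, $p\in P$, cover each point at most $\omega$ times. For compact $E$, it follows that
\[
|f^{-1}(RE)|\cdot2^{-d'}\vol K_B\leq\omega\vol(RE+K_B)=\omega(\vol E+o(1))R^{d'} .
\]
Lemma~\ref{lem:linear} now applies with $\lambda=1$ and $\mu=2^{d'}\omega/\vol K_B$. It shows that $d=d'$ and gives a linear map $T$ with $T(K_A)\subset K_B$ and $\vol T(K_A)\geq(1+c\eta)^{-d}\vol K_B$. As $\eta$ is arbitrary, $A$ and $B$ are equivalent by Lemma~\ref{lem:limit}, a contradiction.
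\end{proof}

\section{Unit Distance Graphs in the Plane}\label{sec:plane}

Here we do use the triangular lattices of~\cite{AAKR,Geher}. Without the URTC property they need not be rigid. The additional observation is that an injective realization can spoil only finitely many directions at the origin.

A \emph{long segment} of a normed plane is a maximal segment in the unit circle whose length, measured in the norm, exceeds $1$. A unit vector is \emph{exceptional} if it is parallel to a long segment. The unit circle has finite length, so there are finitely many exceptional vectors. For a unit vector $u$, put $M(u)=\{v\mid\|v\|=\|v-u\|=1\}$. This set is non-empty by Lemma~\ref{lem:joint}. The following facts are standard, compare~\cite{Geher}.

\begin{lemma}\label{lem:chords}
If $u$ is not exceptional, then $M(u)$ consists of two points $v$ and $u-v$. If $u$ is exceptional and $v\in M(u)$, then $v$ and $v-u$ lie on a common long segment. If the unit circle contains a segment of length $2$, then it is a parallelogram.
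\end{lemma}
\begin{proof}
Take coordinates in which $u=(1,0)$ and the heights of the unit ball fill $[-1,1]$. The length $\ell(h)$ of its horizontal chord at height $h$ is continuous, even, and concave, with $\ell(0)=2$. On $[0,1]$, it is therefore strictly decreasing wherever it is less than $2$. There is one point of $M(u)$ at height $h\in(-1,1)$ if $\ell(h)=1$, and none otherwise. At height $\pm1$ there is none if $\ell(1)<1$, and one if $\ell(1)=1$.

So if $\ell(1)\leq1$, then $M(u)$ has two points, and they are exchanged by $v\mapsto u-v$. If $\ell(1)>1$, then all points of $M(u)$ have height $\pm1$. Finally, if $\ell(1)=2$, then $\ell$ is constant, and the ball is the convex hull of its top and bottom chords.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Suppose that every graph in $U(A)$ is isomorphic to a subgraph of a graph in $U(B)$. We show that $A$ and $B$ are equivalent. A normed plane has four points at mutual distance $1$ if and only if its unit ball is a parallelogram~\cite{Petty}. So if $K_A$ is a parallelogram, then so is $K_B$, and we are done. We may therefore assume that all long segments of $\partial K_A$ have length less than $2$.

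For each finite $F\subset\R^2$ containing $0$, choose an injective map $f_F\colon F\to\R^2$ that preserves unit distances and fixes $0$. Let $f$ be the limit map. By Lemma~\ref{lem:joint}, any $x$ and $y$ are joined by at most $\|x-y\|_A+2$ unit steps, so
\begin{equation}\label{eq:coarse}
\|f(x)-f(y)\|_B\leq\|x-y\|_A+2 .
\end{equation}
Let $Z$ be the set of $z\in\partial K_A$ such that $f_F(z)$ is exceptional for $B$ for most $F$. The maps $f_F$ are injective, so $Z$ is finite. Call $u\in\partial K_A$ \emph{good} if there is $v\in M(u)$ with $u,v,u-v\notin Z$.

\paragraph*{Good vectors span rigid lattices.}
Let $u$ and $v$ be as above. For most $F$, none of $f_F(u)$, $f_F(v)$, $f_F(u-v)$ is exceptional. The last two are distinct points of $M(f_F(u))$, so $f_F(u-v)=f_F(u)-f_F(v)$. Let $T_F$ be the linear map that agrees with $f_F$ at $u$ and $v$. It maps every edge of the triangular lattice $\Z u+\Z v$ to a non-exceptional unit vector.

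Suppose that $f_F=T_F$ at the corners $x,y,z$ of a lattice triangle, and that $x+y-z\in F$. By Lemma~\ref{lem:chords}, the only points at unit distance from both $T_Fx$ and $T_Fy$ are $T_Fz$ and $T_F(x+y-z)$. Injectivity forces $f_F(x+y-z)=T_F(x+y-z)$. Moving from triangle to triangle, we find that $f_F=T_F$ at any given lattice point for most $F$.

Thus $f$ agrees on the lattice with the linear map $T=\lim_FT_F$, and $\|Tu\|_B=1$. By~\eqref{eq:coarse}, $f-T$ is bounded on $\R^2$. Hence $T$ does not depend on $u$ and $v$, and $T(K_A)\subset K_B$.

\paragraph*{There are enough good vectors.}
A unit vector that is not good lies in $Z$ or in $M(z)$ for some $z\in Z$. By Lemma~\ref{lem:chords}, with finitely many exceptions such a vector lies on a long segment together with another point at distance $1$ from it. This does not happen near the midpoint of a segment of length less than $2$. So every long segment has a good point in its relative interior, and all but finitely many unit vectors outside the long segments are good.

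In particular, good vectors exist and $T$ is defined. On a long segment, the convex function $\|T\cdot\|_B$ is at most $1$ and equals $1$ at an interior point, so it is constant. Thus $\|Tu\|_B=1$ for all but finitely many $u\in\partial K_A$, and by continuity for all of them. Hence $T(K_A)=K_B$.
\end{proof}

\section{Unit Distance Graphs in Higher Dimensions}\label{sec:high}

We prove Theorem~\ref{thm:high} in three steps. First we find a norm that realizes all edges of all $k$-colorable graphs close to a single equilateral set of $k$ points. Then we perturb the norm so that these unit vectors survive and all others become generic. Finally we show that all unit distance graphs of the perturbed norm are $k$-colorable.

\subsection{Prescribing Unit Distances}

\begin{definition}
An \emph{antipodal system} of size $k\geq3$ in $\R^d$ consists of points $p_1,\dots,p_k$, pairwise linearly independent vectors $v_1,\dots,v_k$, and linear functionals $\varphi_{ij}=-\varphi_{ji}$ for $i\neq j$, such that
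\[
\varphi_{ij}(v_i)=\varphi_{ij}(v_j)=0,\qquad
\varphi_{ij}(p_j)<\varphi_{ij}(p_h)<\varphi_{ij}(p_i)\quad\text{for all }h\neq i,j .
\]
\end{definition}

In the next proof, the idea of moving the vertices of a cube at rapidly decreasing scales comes from the acute sets of Gerencs\'er and Harangi~\cite{GH}.

\begin{lemma}\label{lem:system}
For $d\geq4$, there is an antipodal system of size $2^{d-2}+2$ in $\R^d$.
\end{lemma}
\begin{proof}
Put $m=d-2$, and write points as $(x,y)\in\R^m\times\R^2$. Enumerate $\{\pm1\}^m$ as $\sigma_1,\dots,\sigma_{2^m}$. Choose distinct numbers $\theta_i$ with $2<|\theta_i|<3$, where $\theta_i$ has the sign of the first coordinate of $\sigma_i$. For small $\eps>0$, let $w_i=(1,-\theta_i)$ and $b_i=\eps^{2i}$, and define
\begin{align*}
p_i&=\big((1-b_i^2)\sigma_i,\ b_iw_i\big), & v_i&=\big(-2b_i\sigma_i,\ w_i\big),\\
p_\pm&=\big(\pm\tfrac12e_1,\ (\pm1,d+10)\big), & v_\pm&=\big(\tfrac12e_1+2e_2,\ (1,\mp1)\big).
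\end{align*}
The vectors $v_i$ and $v_\pm$ are pairwise independent, also for $\eps=0$. There are three kinds of pairs.

\emph{The pair $(+,-)$.} The functional $y_1-x_2/2$ vanishes on $v_+$ and $v_-$. It equals $\pm1$ at $p_\pm$, and its absolute value at each $p_i$ is $\frac12+o(1)$.

\emph{The pairs $(s,i)$ with $s=\pm1$.} A functional vanishing on $v_s$ and $v_i$ can be continued continuously in $\eps$, and the required inequalities are strict. So it suffices to treat $\eps=0$. Let
\[
\varphi=\langle c,x\rangle+\theta_iy_1+y_2,\qquad
c_l=-\sigma_{i,l}/4\ \ (l\geq2),\qquad c_1=2(s-2c_2-\theta_i).
\]
Then $\varphi(v_i)=\varphi(v_s)=0$. The number $s-2c_2$ has sign $s$ and absolute value at most $\frac32$. Hence $|c_1|<9$, and each $c_l$ has the sign of $-\sigma_{i,l}$. The values $\varphi(p_h)=\langle c,\sigma_h\rangle$ are therefore uniquely minimized at $h=i$, and they are less than $9+m/4$. Moreover $\varphi(p_\pm)=d+10\pm(s-2c_2)$, so $\varphi(p_s)>\varphi(p_{-s})>9+m/4$.

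\emph{The pairs $(i,j)$ with $i<j$.} Choose $l$ with $\sigma_{i,l}\neq\sigma_{j,l}$. Put $\eta=\eps b_i^2$ and $c(x)=\sigma_{i,l}x_l-\eta\langle\sigma_j,x\rangle$. Let $z$ be the functional on $\R^2$ with $z(w_i)=2b_ic(\sigma_i)$ and $z(w_j)=2b_jc(\sigma_j)$. Its coefficients are $O(b_i)$, and $\varphi(x,y)=c(x)+z(y)$ vanishes on $v_i$ and $v_j$. From $\varphi(p_h)=(1-b_h^2)c(\sigma_h)+b_hz(w_h)$ we get
\begin{align*}
\varphi(p_i)&=1+b_i^2+O(\eta),\\
|\varphi(p_h)|&=1-b_h^2+O(\eps^2b_h^2)<1&&(h<i),\\
\varphi(p_h)&=\sigma_{i,l}\sigma_{h,l}-\eta\langle\sigma_j,\sigma_h\rangle+O(\eps\eta)&&(h>i),
\end{align*}
and $|\varphi(p_\pm)|\leq\frac12+o(1)$. As $\eta=o(b_i^2)$, the unique maximum is at $p_i$. The value at $p_j$ is $-1-m\eta+O(\eps\eta)$, and all other values are at least $-1-(m-2)\eta-O(\eps\eta)$. So the unique minimum is at $p_j$.
\end{proof}

Fix $d$ and $k$ as in Theorem~\ref{thm:high}. By discarding indices in Lemma~\ref{lem:system}, we obtain an antipodal system of size $k$. After a small perturbation of the points, we may assume that $p_1,\dots,p_k$ are linearly independent over $\Q$. Write $u_{ij}=p_i-p_j$.

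Our next construction is an affine version of Lenz's configuration of orthogonal circles (see~\cite{Swanepoel}).

\begin{construction}[The body $K_0$]
For each $i$, the open set of vectors $q$ with $\varphi_{ij}(q)<0$ for all $j\neq i$ is non-empty, as it contains the vector from $p_i$ to the centroid of the points. Choose $q_i$ generically in this set, so that $v_i,q_i,v_j,q_j$ are linearly independent whenever $i\neq j$. For a large number $M$, consider the ellipses
\[
\gamma_i(s)=p_i+M\big((\sin s)v_i+(1-\cos s)q_i\big).
\]
Put $\alpha_{ij}=-\varphi_{ij}(q_i)>0$. Let $Q_{ij}=Q_{ji}$ be a positive definite quadratic form, independent of $M$, for which $v_i,q_i,v_j,q_j$ are orthogonal and
\[
Q_{ij}(v_i)=Q_{ij}(q_i)=\alpha_{ij}/2,\qquad Q_{ij}(v_j)=Q_{ij}(q_j)=\alpha_{ji}/2 .
\]
Define $F_{ij}(x)=\varphi_{ij}(x-u_{ij})+Q_{ij}(x-u_{ij})/M$, and note that $F_{ji}(-x)=F_{ij}(x)$. If we write $\gamma_i(s)-\gamma_j(t)=u_{ij}+M\xi$, then
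\[
Q_{ij}(\xi)=\alpha_{ij}(1-\cos s)+\alpha_{ji}(1-\cos t)=-\varphi_{ij}(\xi).
\]
Hence $F_{ij}(\gamma_i(s)-\gamma_j(t))=0$ for all $s$ and $t$.

By antipodality, $\varphi_{ij}(x-u_{ij})<0$ for $x=0$ and for every $x=u_{ab}$ with $(a,b)\neq(i,j)$. Fix $M$ large and $\kappa>0$ small so that $F_{ij}<-\kappa$ at all these points. Let $\psi\geq0$ be a smooth convex function that vanishes precisely on $(-\infty,-\kappa]$ and has $\psi(0)=1$. Put
\[
\Psi=\sum_{i\neq j}\psi\circ F_{ij},\qquad K_0=\{\Psi\leq1\}.
\]
The function $\Psi$ is even and convex, it tends to infinity, and $\Psi(0)=0$. Its Hessian is positive definite wherever $\Psi>0$. So $K_0$ is a symmetric convex body with smooth boundary of positive curvature. Near $u_{ij}$ we have $\Psi=\psi\circ F_{ij}$. There is thus an $s_0>0$ such that $\gamma_i(s)-\gamma_j(t)\in\partial K_0$ whenever $i\neq j$ and $|s|,|t|<s_0$.
\end{construction}

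\begin{construction}[The set $D$]
Let $\Gamma$ be the disjoint union of one copy of every finite $k$-colorable graph. Number its vertices $a=1,2,\dots$, and fix a proper coloring $c$ with colors $1,\dots,k$. Successively choose points $x_a=\gamma_{c(a)}(s_a)$, with $|s_a|<s_0/a$, outside the rational span of $p_1,\dots,p_k,x_1,\dots,x_{a-1}$. This is possible because that span is countable. Let $V$ be the rational span of all $p_i$ and $x_a$, and put
\[
D=\{u_{ij}\mid i\neq j\}\cup\{\pm(x_a-x_b)\mid ab\in E(\Gamma)\}\subset V\cap\partial K_0 .
\]
The set $D$ is countable and symmetric. It is also compact: since $\Gamma$ is locally finite and $s_a\to0$, its only possible accumulation points are the $u_{ij}$.
\end{construction}

\subsection{Excluding Further Relations}

Let $N_0$ be the norm with unit ball $K_0$. Let $\mathcal E$ be the space of even, positively $1$-homogeneous functions that are smooth on $\R^d\setminus\{0\}$ and vanish on $D$. With the $C^\infty$ topology on the Euclidean unit sphere, $\mathcal E$ is an infinite-dimensional Fr\'echet space. There is an open neighborhood $\mathcal O$ of $0$ in $\mathcal E$ such that, for every $\phi\in\mathcal O$, the function $N_0+\phi$ is a norm whose unit sphere is smooth and positively curved. This sphere contains $D$.

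Call such a norm \emph{sparse} if, for every $m$, any $m$ pairwise non-parallel unit vectors outside $D$ span a subspace of dimension at least $m/d$ in the rational vector space $\R^d/V$. The following lemma is a relative version of the genericity result of~\cite{ABS}.

\begin{lemma}\label{lem:sparse}
The set of $\phi\in\mathcal O$ for which $N_0+\phi$ is not sparse is meager.
\end{lemma}
\begin{proof}
A violation of sparsity consists of unit vectors of the form
\[
u_l(y)=b_l+\sum_{h=1}^ra_{lh}y_h\quad(1\leq l\leq m),\qquad
b_l\in V,\quad a_{lh}\in\Q,\quad y\in(\R^d)^r,\quad m>dr,
\]
where $r=0$ is allowed. There are countably many choices of $m$, $r$, $b_l$, and $a_{lh}$, so we may fix them. A unit vector outside $D$ is not parallel to any vector of $D$. Thus $y$ lies in the set $\Omega$ on which the $u_l(y)$ are non-zero, pairwise non-parallel, and not parallel to a vector of $D$. This set is open because $D$ is compact.

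Using bump functions, cover $\Omega$ by countably many compact sets $Y\subset\Omega$, each admitting $\phi_1,\dots,\phi_m\in\mathcal E$ such that $\phi_l(u_l(y))>0$ and $\phi_l(u_{l'}(y))=0$ for all $y\in Y$ and $l'\neq l$. Let $\mathcal B$ be the set of $\phi\in\mathcal O$ such that, for some $y\in Y$, all $u_l(y)$ are unit vectors of $N_0+\phi$. This set is closed in $\mathcal O$. For any $\phi\in\mathcal O$, the function $\phi+\sum_lt_l\phi_l$ can lie in $\mathcal B$ only if
\[
t_l=\frac{1-(N_0+\phi)(u_l(y))}{\phi_l(u_l(y))}\quad(1\leq l\leq m)\quad\text{for some }y\in Y .
\]
Such $t$ lie in a smooth image of a subset of $\R^{dr}$, which has measure zero in $\R^m$. So $\mathcal B$ has empty interior.
\end{proof}

\subsection{Coloring}

Bounding the chromatic number by $2d$ through a lonely runner statement for matrices is the method of Alon, Buci\'c, and Davies~\cite{ABD}, and we claim no originality for the next lemma. We prove it in the form we need, with arbitrary shifts. The reweighting in the proof is the radial isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}.

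\begin{lemma}\label{lem:lonely}
Let $a_1,\dots,a_m$ span $\Q^r$, and suppose that $|J|\leq d\cdot\rank\{a_l\mid l\in J\}$ for all $J\subset\{1,\dots,m\}$. For every $s\in\R^m$ there is a $t\in\R^r$ with $\dist(\langle a_l,t\rangle+s_l,\Z)\geq\frac1{2d}$ for all $l$.
\end{lemma}
\begin{proof}
By the matroid partition theorem~\cite{Edmonds}, the rank condition implies that the indices are covered by $d$ bases $J_1,\dots,J_d$. Let $\pi_l\geq1/d$ be the fraction of these bases that contain $l$. For $x\in\R^m$, put
\[
\Sigma(x)=\sum_le^{x_l}a_la_l^{\mathsf T},\qquad
\Phi(x)=\log\det\Sigma(x)-\langle\pi,x\rangle .
\]
The Cauchy--Binet formula gives $\log\det\Sigma(x)\geq\sum_{l\in J_j}x_l-O(1)$ for each $j$. Averaging over $j$ shows that $\Phi$ is bounded below. Its gradient therefore takes arbitrarily small values, as one sees by minimizing $\Phi(x)+\eta|x|^2$ and letting $\eta\to0$. So for any $\eps>0$ there are weights $c_l=e^{x_l}$ with
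\[
\tau_l:=c_l\,a_l^{\mathsf T}\Sigma(x)^{-1}a_l=\partial_l\Phi(x)+\pi_l\geq1/d-\eps\qquad\text{for all }l .
\]

Give $\R^m$ the inner product $(y,y')=\sum_lc_ly_ly'_l$, with norm $|\cdot|_c$. Let $\mathbf A$ be the matrix with rows $a_l$, and let $\Pi$ be the orthogonal projection onto the orthogonal complement of its image. The projection onto the image itself is $\mathbf A\Sigma(x)^{-1}\mathbf A^{\mathsf T}\operatorname{diag}(c)$, so $|\Pi e_l|_c^2=c_l(1-\tau_l)$.

Choose $t\in\R^r$ and $z\in(\frac12+\Z)^m$ to minimize the length of $y=\mathbf At+s-z$. The minimum is attained because $\mathbf A$ is rational, so that $t$ can be restricted to a compact set. Then $y=\Pi(s-z)$, and comparing $z$ with $z\pm e_l$ gives $|y\mp\Pi e_l|_c\geq|y|_c$. Hence
\[
2c_l|y_l|=2|(y,\Pi e_l)|\leq|\Pi e_l|_c^2=c_l(1-\tau_l).
\]
Thus $\langle a_l,t\rangle+s_l$ is within $(1-\tau_l)/2$ of a half-integer, and so its distance from $\Z$ is at least $\tau_l/2$. Letting $\eps\to0$ and using compactness again completes the proof.
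\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $N=N_0+\phi$ be sparse, and put $A=\{N\leq\frac12\}$, so that $\|\cdot\|_A=N$.

\paragraph*{Every $k$-colorable graph is in $U(A)$.}
If $ab$ is an edge of $\Gamma$, then $x_a-x_b\in D$ is a unit vector. If $a\neq b$ are not adjacent, then $x_a-x_b\in V\setminus D$ by linear independence. Sparsity with $m=1$ shows that this is not a unit vector. So the points $x_a$ have exactly $\Gamma$ as their unit distance graph.

\paragraph*{Every graph in $U(A)$ is $k$-colorable.}
Define a $\Q$-linear map $\chi\colon V\to\R$ by $\chi(p_i)=i/k$ and $\chi(x_a)=c(a)/k$. Then $\dist(\chi(u),\Z)\geq1/k$ for all $u\in D$.

Given a finite point set, let $\pm u_1,\dots,\pm u_m$ be its distinct differences that are unit vectors outside $D$. Choose $y_1,\dots,y_r\in\R^d$ whose images form a basis of the span of the $u_l$ in $\R^d/V$. Write $u_l=b_l+\sum_ha_{lh}y_h$ with $b_l\in V$ and $a_{lh}\in\Q$. By sparsity, Lemma~\ref{lem:lonely} applies to the vectors $a_l$ and the shifts $s_l=\chi(b_l)$, and it gives a vector $t$. Extend $\chi$ to a $\Q$-linear map $\R^d\to\R$ with $\chi(y_h)=t_h$. Since $k\geq2d$, every difference $u$ of unit length in the point set now has $\dist(\chi(u),\Z)\geq1/k$. Hence $x\mapsto\lfloor k\chi(x)\rfloor\bmod k$ is a proper coloring.

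\paragraph*{There are uncountably many such bodies.}
For a fixed $N$, the set $\{N\circ T-N_0\mid T\in\mathrm{GL}_d(\R)\}\cap\mathcal E$ is a countable union of compact sets. It is therefore meager in the infinite-dimensional space $\mathcal E$. By Lemma~\ref{lem:sparse} and Baire's theorem, countably many equivalence classes cannot contain all sparse norms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAKR} A.~Aamand, M.~Abrahamsen, J.~B.~T.~Knudsen, and P.~M.~R.~Rasmussen. Classifying convex bodies by their contact and intersection graphs. In \emph{SoCG 2021}, LIPIcs 189, 3:1--3:16. arXiv:1902.01732.

\bibitem{AW} M.~Abrahamsen and B.~Walczak. Distinguishing classes of intersection graphs of homothets or similarities of two convex disks. arXiv:2108.04588.

\bibitem{ABD} N.~Alon, M.~Buci\'c, and J.~Davies. Hadwiger--Nelson problem for typical norms. arXiv:2609.36220.

\bibitem{ABS} N.~Alon, M.~Buci\'c, and L.~Sauermann. Unit and distinct distances in typical norms. arXiv:2302.09058.

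\bibitem{BBGLW} P.~Balister, B.~Bollob\'as, K.~Gunderson, I.~Leader, and M.~Walters. Random geometric graphs and isometries of normed spaces. arXiv:1504.05324.

\bibitem{Barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134, 1998.

\bibitem{CKSW} B.~Csik\'os, G.~Kiss, K.~J.~Swanepoel, and P.~O.~de~Wet. Large antipodal families. \emph{Period. Math. Hungar.} 58, 2009.

\bibitem{Edmonds} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65, 2002.

\bibitem{Geher} G.~P.~Geh\'er. A contribution to the Aleksandrov conservative distance problem in two dimensions. \emph{Linear Algebra Appl.} 481:280--287, 2015.

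\bibitem{GH} B.~Gerencs\'er and V.~Harangi. Acute sets of exponentially optimal size. \emph{Discrete Comput. Geom.} 62, 2019.

\bibitem{Matousek} J.~Matou\v{s}ek. The number of unit distances is almost linear for most norms. arXiv:1007.1095.

\bibitem{MM} C.~McDiarmid and T.~M\"uller. On the chromatic number of random geometric graphs. \emph{Combinatorica} 31, 2011.

\bibitem{Petty} C.~M.~Petty. Equilateral sets in Minkowski spaces. \emph{Proc. Amer. Math. Soc.} 29, 1971.

\bibitem{Swanepoel} K.~J.~Swanepoel. Combinatorial distance geometry in normed spaces. arXiv:1702.00066.

\bibitem{SV} K.~J.~Swanepoel and P.~Valtr. Large convexly independent subsets of Minkowski sums. arXiv:1007.2775.

\end{thebibliography}
\end{document}
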